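\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\NPpoly}{\mathsf{NP/poly}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\SM}{\textsc{$d$-Set Matching}}
\newcommand{\PSM}{\textsc{Perfect $d$-Set Matching}}
\newcommand{\PDM}{\textsc{Perfect $d$-Dimensional Matching}}
\let\epsilon\varepsilon

\title{Kernelization of Set Matching up to Constant Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

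\begin{abstract}
Kernelization replaces an instance, in polynomial time, by an equivalent one whose size is bounded in terms of a parameter. The problem \SM{} asks for $k$ disjoint hyperedges in a $d$-uniform hypergraph, and it has kernels with $O(k^d)$ hyperedges. For $d\ge3$ and $\delta>0$, Dell and Marx excluded kernels of size $O(k^{d-\delta})$, even for \PDM{}, unless $\coNP\subseteq\NPpoly$. Fomin and Golovach recently weakened the hypothesis to $\NP\ne\coNP$.

We remove the loss in the exponent. If $\NP\neq\coNP$, then \PDM{} cannot be compressed to $ck^d$ bits for any $c<(1-1/d)\,d^{-1/(d-1)}$. This threshold tends to~$1$ as $d$ grows, and the incidence table of an instance has exactly $k^d$ bits. Measured in hyperedges, the optimal kernel size for this problem turns out to be $\Theta(k^d/\log k)$.

The lower bounds extend to randomized algorithms, up to constant factors, if $\coNP\not\subseteq\AM$. In that setting we match them for the general problem as well: \SM{} has a randomized compression to $O(k^d)$ bits and randomized kernels with $O(k^d/\log k)$ hyperedges.
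\end{abstract}

\section{Introduction}

Kernelization measures how much of an instance of a hard problem can be removed by efficient preprocessing. A \emph{kernelization} for a parameterized problem is a polynomial-time algorithm that maps an instance with parameter~$k$ to an equivalent instance whose size and parameter are bounded by a function of~$k$. If the output may be an instance of a different problem, the algorithm is called a \emph{compression}. A lower bound on the number of bits in a compression therefore applies to kernels too.

\citet{BDFH} and \citet{FS} showed how to exclude compressions of polynomial size under the hypothesis $\coNP\not\subseteq\NPpoly$, and \citet{Drucker} treated randomized compressions with two-sided error. \citet{DvM} made the method sensitive to the degree of the polynomial. It was applied to packing problems by \citet{HW} and by \citet{DM}, who found the correct exponent for packing sets of size~$d$. Recently, \citet{FG} proved that the weaker hypothesis $\NP\ne\coNP$ suffices for deterministic compressions.

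These lower bounds for set packing come from composing many instances of an $\NP$-hard problem into one. The composition loses a polynomial in the size of the individual instances, and with it a factor $k^\delta$ in the bound. Thus it does not tell us whether preprocessing can save a factor of $\log k$, or even of $2^{\sqrt{\log k}}$.

We determine the possible savings up to a constant factor. For the lower bound, we replace the composition by a single small circuit that looks up one bit in a large table. Each bit of the table is one optional hyperedge, and for large $d$ the table occupies almost all potential hyperedges. For the upper bounds, we encode instances more economically than by listing their hyperedges.

\subsection{Results}

Throughout, $d\ge3$ is a fixed integer, hidden constants may depend on it, and $\log$ is the binary logarithm. An instance of \SM{} consists of a $d$-uniform hypergraph and an integer~$k$, and the question is whether there are $k$ pairwise disjoint hyperedges. In \PSM{}, the hypergraph has exactly $dk$ vertices. In \PDM{}, these vertices form $d$ color classes of size~$k$, and every hyperedge has one vertex of each color.

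A compression of \emph{size} $s(k)$ and \emph{error} $\epsilon$ consists of a randomized polynomial-time algorithm $f$ and an arbitrary language~$L$. For every instance $x$, membership of $f(x)$ in $L$ gives the correct answer with probability at least $1-\epsilon$, and for sufficiently large $k$ the output always has at most $s(k)$ bits. A deterministic compression uses no random bits and has error~$0$. The best known bounds are as follows.

\begin{theorem}[\citealp{Fellows,DM,FG}]\label{thm:known}
\SM{} has kernels with $O(k^d)$ hyperedges, and hence with $O(k^d\log k)$ bits. If $\NP\ne\coNP$, then \PDM{} has no deterministic compression of size $O(k^{d-\delta})$ for any $\delta>0$.
\end{theorem}

Our main result strengthens the lower bound. Let $h$ be the binary entropy function and let
\[
\alpha_d=\max_{0\le x\le1}\,(x-x^d)=\Bigl(1-\frac1d\Bigr)\,d^{-1/(d-1)}.
\]

\begin{theorem}\label{thm:main}
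Let $d\ge3$ and $0\le\epsilon<1/2$.
\begin{enumerate}[label=(\roman*)]
\item If $\NP\ne\coNP$, then \PDM{} has no deterministic compression of size $ck^d$ for any constant $c<\alpha_d$.
\item If $\coNP\not\subseteq\AM$, then it has no compression of error $\epsilon$ and size $ck^d$ for any constant $c<(1-h(\epsilon))\,\alpha_d$.
\end{enumerate}
\end{theorem}

Both hypotheses follow from $\coNP\not\subseteq\NPpoly$. Writing one bit for each potential hyperedge is a compression of size $k^d$, so the theorem is tight up to a constant factor. Moreover,
\[
\alpha_d\ge\alpha_3>0.38\qquad\text{and}\qquad \alpha_d\ge1-\frac{1+\ln d}{d}.
\]
For large $d$, deterministic preprocessing can therefore save only a vanishing fraction of the trivial encoding.

\citet{DM} state their theorem in terms of hyperedges. In this measure we obtain the following.

\begin{corollary}\label{cor:edges}
If $\NP\ne\coNP$, then none of the three problems has deterministic kernels with $o(k^d/\log k)$ hyperedges, or with $O(k)$ vertices and $o(k^d)$ hyperedges. If $\coNP\not\subseteq\AM$, the same holds for randomized kernels with any constant error below $1/2$.
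\end{corollary}

The logarithm in the corollary is necessary, because a kernel is allowed to increase the parameter.

\begin{theorem}\label{thm:perfect}
\PDM{} and \PSM{} have deterministic kernels with $O(k^d/\log k)$ hyperedges.
\end{theorem}

For the two perfect matching problems, the optimal sizes are thus $\Theta(k^d)$ bits and $\Theta(k^d/\log k)$ hyperedges. The general problem is harder to compress. The kernel of Theorem~\ref{thm:known} may have many more than $dk$ vertices, so its incidence table is too large. With randomization, we still reach the lower bounds.

\begin{theorem}\label{thm:general}
For every constant $\epsilon>0$, \SM{} has a randomized compression of size $O(k^d)$ and randomized kernels with $O(k^d/\log k)$ hyperedges. Both algorithms are always correct on no-instances and err with probability at most $\epsilon$ on yes-instances.
\end{theorem}

We leave two questions open. We do not determine the best constant in Theorem~\ref{thm:main}(i), which lies between $\alpha_d$ and~$1$. We also do not derandomize Theorem~\ref{thm:general}, so a gap of a factor $\log k$ remains for deterministic kernels of the general problem.

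\section{Techniques}\label{sec:techniques}

Our circuits are Boolean with fan-in two, and their size counts inputs, gates, and outputs. We allow a circuit to \emph{reject} an input, which it signals with an extra bit. We write $\Out(C)$ for the set of strings that $C$ outputs on the inputs it does not reject. The following notion takes the place of a composition.

\begin{definition}\label{def:table}
A \emph{table embedding} of \emph{capacity} $t(k)$ for a parameterized problem $\Pi$ provides the following for every sufficiently large $k$, in time $\poly(k)$.
\begin{enumerate}[label=(\roman*)]
\item A length $\ell=O(\log k)$ and a set $D_k\subseteq\{0,1\}^\ell$ of $t(k)$ \emph{addresses}.
\item Given a circuit $C$ of size at most $\sqrt k$ with $\ell$-bit outputs and a set $T\subseteq D_k$, an instance $G_k(C,T)$ of $\Pi$ with parameter $k$ that is a yes-instance if and only if $\Out(C)\cap T\ne\emptyset$.
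\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:framework}
Let $\Pi$ have a table embedding of capacity $t(k)\to\infty$. Suppose that $\Pi$ has a compression of error $\epsilon<1/2$ and size $\gamma\,t(k)$ for a constant $\gamma<1-h(\epsilon)$. Then $\coNP\subseteq\AM$. If the compression is deterministic, then $\NP=\coNP$.
\end{lemma}

Let us first describe the deterministic case informally. Two tables must be compressed to the same string. If they differ at address~$a$, then this collision proves that $\Out(C)\neq\{a\}$. Such a statement is useful only for circuits with a single output value, and for these it lets us confine the value to a short list. A formula may have many satisfying assignments, but they have only one affine hull. Given the dimension of the hull, a circuit can compute it from any affine basis. We therefore obtain a short list of candidates for the hull, and this is enough to choose a linear equation that preserves satisfiability.

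Two ingredients come from \citet{FG}: pruning a search tree by means of collisions, and refuting a formula by adding certified linear equations one at a time. They certify the equations with an AND-compression, whereas we use the list of affine hulls. The use of entropy and statistical zero knowledge against randomized compression goes back to \citet{Drucker}. Addresses computed by parities also occur in a recent lower bound construction for \textsc{Feedback Vertex Set} \citep{FVS}.

We use two facts about $\AM$. First, an additional initial message from the prover does not enlarge the class \citep{BM}. Second, the promise problem \textsc{Entropy Difference} is in $\AM$ \citep{GV,AH}. Its input is a pair of circuits that sample random variables $X$ and $Y$. The yes-instances satisfy $H(X)\ge H(Y)+1$ and the no-instances satisfy $H(X)\le H(Y)-1$, where $H$ is Shannon entropy.

\begin{proof}[Proof of Lemma~\ref{lem:framework}]
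Let $f$ be the compression and $L$ its target language. Fix $\eta>0$ with $\gamma\le1-h(\epsilon)-2\eta$. All values of $k$ below are sufficiently large.

\medskip\noindent\textbf{Excluding one address.}
A \emph{claim} is a triple $(k,C,a)$, where $k$ is written in unary, $C$ is as in Definition~\ref{def:table}, and $a\in D_k$. Let $T$ be a uniformly random subset of $D_k$, let $T_a$ be the indicator of $a\in T$, and let $Z=f(G_k(C,T))$. We call the claim \emph{good} if $H(T_a\mid Z)\ge h(\epsilon)+\eta$, and \emph{bad} if $\Out(C)=\{a\}$.

For all $k$ and $C$, some address gives a good claim. Indeed, with $t=t(k)$ we have $H(Z)\le\gamma t+1$, and so
\[
\sum_{a\in D_k}H(T_a\mid Z)\ \ge\ H(T\mid Z)\ \ge\ t-\gamma t-1\ \ge\ (h(\epsilon)+\eta)\,t .
\]
For a bad claim, the indicator of $Z\in L$ equals $T_a$ with probability at least $1-\epsilon$. Fano's inequality then gives $H(T_a\mid Z)\le h(\epsilon)$.

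Consider the promise problem of accepting good claims and rejecting bad ones. If $f$ is deterministic, this problem is in $\NP$. A certificate consists of sets $T,T'\subseteq D_k$ with $a\in T\setminus T'$ and $f(G_k(C,T))=f(G_k(C,T'))$. Such sets exist for a good claim because $T_a$ is not a function of~$Z$. They do not exist for a bad claim because the two instances would have different answers.

In general, the promise problem is in $\AM$. Fix positive integers $u,v$ with
\[
u\,h(\epsilon)+1\le v\le u\,(h(\epsilon)+\eta)-1.
\]
Let $X$ consist of $u$ independent copies of $(T_a,Z)$, and let $Y$ consist of $u$ independent copies of $Z$ and $v$ further uniform bits. Then $H(X)-H(Y)=u\,H(T_a\mid Z)-v$, so this is a reduction to \textsc{Entropy Difference}.

\medskip\noindent\textbf{Listing a unique output.}
We next describe a nondeterministic polynomial-time procedure that is given an arbitrary circuit $C$, makes some claims, and returns a list $F$ of strings. It has two properties.
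\begin{enumerate}[label=(\alph*)]
\item On every circuit, some run returns a list and makes only good claims.
\item If $\Out(C)=\{z\}$ and a run returns $F$ without making a bad claim, then $z\in F$.
\end{enumerate}
Let $s$ be the size of $C$ and $m\le s$ its output length. For $j\le m$ and an affine map $g\colon\F^j\to\F^\ell$, let $C_g$ be the circuit that runs $C$, rejects if $C$ does, and otherwise applies $g$ to the first $j$ output bits. Its size is $O(s\log k)$. We fix $k=\poly(s)$ so that this is at most~$\sqrt k$.

Initially, $F$ contains only the empty string. For $j=1,\dots,m$, we replace every string in $F$ by its two extensions of length $j$, and then repeat the following while $|F|>4^\ell$:
\begin{quote}
Guess an affine map $g\colon\F^j\to\F^\ell$ and an address $a\in D_k\cap g(F)$. Make the claim $(k,C_g,a)$, and delete from $F$ all strings that $g$ maps to~$a$.
\end{quote}
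The list never has more than $2\cdot4^\ell=\poly(s)$ entries, and each repetition deletes at least one. Thus the running time is polynomial.

For (a), note that a random affine map has pairwise independent uniform values. By Chebyshev's inequality, $g(F)$ misses a given point with probability at most $2^\ell/|F|<2^{-\ell}$. Hence some $g$ satisfies $g(F)=\F^\ell$, and for this $g$ we can choose any address that gives a good claim. For (b), if a prefix of $z$ is deleted, then $\Out(C_g)=\{a\}$ holds in that step, so the claim is bad.

\medskip\noindent\textbf{Refuting a formula.}
Let $\varphi$ be a Boolean formula with $n$ variables. We maintain a linear subspace $V\subseteq\F^n$, initially the whole space, and write $S$ for the set of satisfying assignments in~$V$. While $V\ne\{0\}$, we perform the following round.
\begin{enumerate}[label=(R\arabic*)]
\item For $r=0,\dots,n$, build a circuit $C_r$ with inputs $y_0,\dots,y_r\in\F^n$. It rejects unless these points lie in $S$ and are affinely independent. Otherwise it outputs the reduced row echelon form of the matrix with rows $(1,y_i)$, which is a canonical description of their affine hull.
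\item Run the listing procedure on each $C_r$. Let $\mathcal A$ be the family of affine subspaces described by strings in the lists, ignoring strings that describe none.
\item Evaluate $\varphi$ on all points of every $A\in\mathcal A$ with $|A|\le2|\mathcal A|$. Reject if a satisfying assignment is found.
\item Guess a linear form $\mu$ that is non-constant on $V$ and on every $A\in\mathcal A$ with $|A|>2|\mathcal A|$. Replace $V$ by $V\cap\ker\mu$.
\end{enumerate}
After $n$ rounds we have $V=\{0\}$, and we accept if $\varphi(0)$ is false. The circuits have size $\poly(|\varphi|)$ in every round, and the conditions on all guesses can be checked in polynomial time.

A suitable $\mu$ always exists. A random linear form is constant on an affine subspace~$A$ with probability $1/|A|$. It is therefore constant on one of the large members of $\mathcal A$ with probability less than $1/2$, and on $V$ with probability at most $1/2$. Together with (a), this shows that an unsatisfiable formula has an accepting run in which all claims are good.

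Now let $\varphi$ be satisfiable, and suppose that an accepting run makes no bad claim. We show that $S$ remains nonempty. At the start of a round, let $A$ be the affine hull of $S$ and $r$ its dimension. The set $S$ contains $r+1$ affinely independent points, and any such points span~$A$. Thus $\Out(C_r)$ consists of exactly one string, and (b) gives $A\in\mathcal A$. Since (R3) does not reject, we have $|A|>2|\mathcal A|$. Hence $\mu$ is non-constant on $A$, and therefore on $S$, so some point of $S$ lies in $\ker\mu$. At the end $S=\{0\}$, which contradicts acceptance. Every accepting run on a satisfiable formula thus makes a bad claim.

To prove that $\varphi$ is unsatisfiable, the prover sends an accepting run and then proves all of its claims. If $f$ is deterministic, this is an $\NP$ certificate. Otherwise, we reduce the error of the $\AM$ protocol for claims and run it on all claims in parallel, which gives $\coNP\subseteq\AM$.
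\end{proof}

\section{Lower Bounds for the Set Matching Problem}\label{sec:lower}

We need a table embedding that uses a large fraction of all potential hyperedges. It is convenient to allow smaller sets at first. In a \emph{colored set system}, every vertex has a color in $[d]$, and every set is nonempty and has at most one vertex of each color. An \emph{exact cover} of a set of vertices is a partition of it into sets of the system. The following gadget lets a circuit decide which vertices are left uncovered.

\begin{lemma}[Circuit gadget]\label{lem:circuit}
Let $C$ be a circuit of size $s$ that accepts or rejects. Let $U$ be a set of colored vertices, where each $u\in U$ is associated with its own input $x_u$ of~$C$. In polynomial time, we can construct a colored set system on $U\mathbin{\dot\cup}W$ with $O(s)$ vertices and sets such that
\begin{enumerate}[label=(\roman*)]
\item every set meets $W$, and
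\item for every $X\subseteq U$, the set $(U\setminus X)\cup W$ has an exact cover if and only if $C$ accepts some input with $\{u\in U: x_u=1\}=X$.
\end{enumerate}
\end{lemma}

The construction is given in \S\ref{sec:gadget}. We first build the table. The difficulty is that a dense hypergraph tends to offer many substitutes for a missing hyperedge, so the addresses must be chosen with some care.

Take the vertex set $[n]\times[d]$, where $(b,i)$ has color~$i$. The set $\{b\}\times[d]$ is \emph{row}~$b$. With $l=\lfloor d^{-1/(d-1)}n\rfloor$, we call row $b$ \emph{low} if $b\le l$ and \emph{high} otherwise. Let $D$ be the set of all tuples $a=(a_1,\dots,a_d)$ of distinct rows such that $a_1$ is low and at least one $a_i$ is high. Then
\begin{equation}\label{eq:capacity}
|D|=l\,n^{d-1}-l^d-O(n^{d-1})=(\alpha_d-o(1))\,n^d .
\end{equation}
For $a\in D$, let
\[
e_a=\{(a_i,i): i\in[d]\}\qquad\text{and}\qquad R_a=\{(a_i,j): i,j\in[d],\ i\ne j\}.
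\]
We call the sets $e_a$ \emph{entries}.

\begin{lemma}[Table gadget]\label{lem:table}
Let $T\subseteq D$ and $a\in D$. The set $([n]\times[d])\setminus R_a$ can be partitioned into rows and entries $e_{a'}$ with $a'\in T$ if and only if $a\in T$.
\end{lemma}

\begin{proof}
Call a row \emph{intact} if it does not occur in~$a$. The set in question is the disjoint union of $e_a$ and the intact rows, which gives the partition when $a\in T$.

Conversely, consider such a partition. In a high row, the vertex of color~$1$ belongs to no entry. Hence the partition uses every intact high row. Every entry contains a vertex of a high row, and the only such vertices still available lie in~$e_a$. There are at most $d-1$ of them because $a_1$ is low. So the partition uses at most $d-1$ entries.

An entry meets each row at most once, so $d-1$ entries cannot cover a row. It follows that the partition uses every intact row. What remains is $e_a$, which is not a row, and therefore $a\in T$.
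\end{proof}

To look up address $a$, the circuit has to remove $R_a$ from the table. We arrange this with $o(k)$ additional vertices by specifying each row with two coordinates.

\begin{lemma}\label{lem:embedding}
\PDM{} has a table embedding of capacity $(\alpha_d-o(1))\,k^d$.
\end{lemma}

\begin{proof}
Let $n=k-\lceil k^{2/3}\rceil$ and let $D_k$ be the set $D$ above, encoded in binary. The capacity follows from~\eqref{eq:capacity}. Let $m=\lceil\sqrt n\,\rceil$, and use division with remainder to identify each $b\in[n]$ with a pair $(b',b'')\in[m]^2$. Given $C$ and $T$, we build a colored set system from three parts.

The first part consists of the rows and the entries $e_a$ with $a\in T$.

For the second part, consider each ordered pair of distinct $i,j\in[d]$. Since $d\ge3$, we can choose two distinct colors other than~$j$. We add vertices $u^{ij}_1,\dots,u^{ij}_m$ of the first color and $v^{ij}_1,\dots,v^{ij}_m$ of the second, together with the \emph{probes}
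\[
\bigl\{(b,j),\,u^{ij}_{b'},\,v^{ij}_{b''}\bigr\}\qquad\text{for all } b\in[n].
\]
Let $U$ be the set of all these new vertices. For $a\in D$, let $X_a\subseteq U$ consist of the vertices $u^{ij}_{a_i'}$ and $v^{ij}_{a_i''}$ for all $i\neq j$.

The third part is the gadget of Lemma~\ref{lem:circuit} for the following circuit. It reads an input $y$ of $C$ and bits $(x_u)_{u\in U}$. It accepts if $C$ outputs some $a\in D$ on $y$ and $\{u:x_u=1\}=X_a$. This circuit has size $\sqrt k\cdot\poly(\log k)$, and so $|U\cup W|\le(k-n)/2$ for large~$k$.

We claim that the whole vertex set has an exact cover if and only if $\Out(C)\cap T\ne\emptyset$. In an exact cover, the sets of the gadget cover $(U\setminus X)\cup W$ for some $X\subseteq U$. Lemma~\ref{lem:circuit} gives $X=X_a$ for some $a\in\Out(C)\cap D$. The vertices of $X_a$ must be covered by probes. For each pair $(i,j)$, the only available probe is the one that contains $(a_i,j)$. Hence the probes cover exactly $X_a\cup R_a$, and Lemma~\ref{lem:table} implies $a\in T$. Conversely, if $a\in\Out(C)\cap T$, then these probes and the partitions from the two lemmas form an exact cover.

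It remains to make the system uniform. We add \emph{fillers} until every color class has exactly $k$ vertices. Each class receives at least $k-n-|U\cup W|\ge|U\cup W|$ fillers. The hyperedges of $G_k(C,T)$ are all sets with one vertex of each color whose non-filler vertices form either a set of the system or the empty set.

Deleting the fillers from a perfect matching leaves an exact cover. In the other direction, every set of size less than $d$ meets $U\cup W$, so an exact cover has at most $|U\cup W|$ such sets. We can therefore extend them to disjoint hyperedges. The vertices left over are fillers, equally many of each color, and we match them arbitrarily.
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:framework} and~\ref{lem:embedding}.

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
A kernel for any of the three problems maps instances of \PDM{} to instances of \SM{}. If the output has $m$ hyperedges, we delete its isolated vertices and cap its parameter at $m+1$. It can then be written with $O(m\log m)$ bits, which is $o(k^d)$ for $m=o(k^d/\log k)$. If the output has $O(k)$ vertices and $o(k^d)$ hyperedges, then its incidence vector has length $O(k^d)$ and contains $o(k^d)$ ones. Writing down the distances between consecutive ones takes $o(k^d)$ bits. Both cases are excluded by Theorem~\ref{thm:main}.
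\end{proof}

\subsection{Construction of the Circuit Gadget}\label{sec:gadget}

We adapt the truth-setting cycles from the classical hardness proof for three-dimensional matching \citep{GJ}.

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
We first express $C$ by \emph{constraints}, each of which is a set of literals of which exactly one must be true. There is a variable for each input and each gate. For a gate $z=g(x,y)$, we add four variables $w_{00},w_{01},w_{10},w_{11}$ and the constraints
\[
\{w_{00},w_{01},w_{10},w_{11}\},\quad
\{\bar x,w_{10},w_{11}\},\quad
\{\bar y,w_{01},w_{11}\},\quad
\{\bar z\}\cup\{w_{ab}:g(a,b)=1\}.
\]
They hold if and only if $w_{xy}$ is the only true variable among the four and $z=g(x,y)$. One more constraint, with a single literal, requires that $C$ accepts.

We create a vertex of color~$3$ for every constraint. For every $u\in U$, we create a vertex $u'$ of color~$3$, a vertex $u''$ whose color is in $\{1,2\}$ and differs from that of $u$, and the sets $\{u',u''\}$ and $\{u'',u\}$. A constraint vertex is \emph{attached} to each of its literals, and $u'$ is attached to $\bar x_u$.

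For a variable $x$ whose two literals have $r$ attachments in total, we create a cycle on $2r+4$ new vertices, colored alternately $1$ and~$2$. Its edges are sets of the system and are labeled alternately $x$ and~$\bar x$. For each attachment, we insert the attached vertex into a separate edge that is labeled with the literal. Let $W$ be the set of all created vertices. The size bound and (i) are immediate.

The vertices of a cycle lie in no other sets. Hence an exact cover takes from each cycle precisely the edges with one of the two labels, and this defines a truth assignment. A constraint vertex is covered exactly once if and only if its constraint holds. If $x_u=0$, then $u'$ is covered by the cycle, and $u''$ must be covered together with~$u$. If $x_u=1$, then $u'$ must be covered together with $u''$, and $u$ remains uncovered. This proves both directions of~(ii).
\end{proof}

\section{Kernels for Perfect Matching Problems}\label{sec:perfect}

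Our kernels express the instance as a small circuit and then translate the circuit back. The translation combines the circuit gadget with a standard padding argument.

\begin{lemma}\label{lem:back}
Given a circuit $C$ of size $s$, we can compute in polynomial time an instance of \PDM{} with $O(s)$ vertices and hyperedges that is a yes-instance if and only if $C$ is satisfiable.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:circuit} with $U=\emptyset$, and pad each set to size $d$ with private vertices of the missing colors. Take $d$ disjoint copies of the result, and shift the colors of the $i$th copy cyclically by~$i$. All color classes now have the same size. For each private vertex, add the hyperedge that consists of its $d$ copies.

A perfect matching induces an exact cover of $W$ in each copy. Conversely, we can use one exact cover in all copies and cover the unused private vertices by the added hyperedges.
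\end{proof}

Every Boolean function of $r$ variables has a circuit of size $O(2^r/r)$ \citep{Lupanov}. Such a circuit can be built from the truth table in time $2^{O(r)}$: compute all functions of the last $\lfloor\log r\rfloor-1$ variables, and select the correct one with a multiplexer controlled by the other variables.

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Let the hypergraph have $n=dk$ vertices. For each vertex $v$, our circuit reads the names of $d-1$ further vertices, which together with $v$ form a set~$e_v$. It tests whether $e_v$ is a hyperedge. This is a function of $(d-1)\lceil\log n\rceil$ bits and needs $O(n^{d-1}/\log n)$ gates. With $O(n^2\log n)$ more gates, the circuit tests whether any two sets $e_v$ and $e_w$ are equal or disjoint.

Some input passes all tests if and only if there is a perfect matching. Since $d\ge3$, the circuit has size $O(n^d/\log n)$. Lemma~\ref{lem:back} yields the kernel, which is an instance of both problems.
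\end{proof}

\section{Kernels for General Set Matching}\label{sec:general}

We now prove Theorem~\ref{thm:general}. Fix $\epsilon\in(0,1)$, on which the hidden constants may also depend, and let
\[
K=d^2k\qquad\text{and}\qquad\beta=\lceil\log K\rceil^2 .
\]
We start from a form of the usual sunflower kernel, proved in Appendix~\ref{app:sunflower}.

\begin{lemma}\label{lem:stems}
In polynomial time, we can delete hyperedges without changing the answer and compute a family $P$ of at most $K^{d-1}$ sets of size $d-1$ with the following properties. Every remaining hyperedge contains a member of $P$, and for each $p\in P$, the set $N(p)$ of vertices that extend $p$ to a remaining hyperedge has size at most~$K$.
\end{lemma}

We call the members of $P$ \emph{stems}. We may assume that $k$ exceeds a large constant, since otherwise only $O(1)$ hyperedges remain. The stems can be listed with $o(k^d)$ bits. Our task is to spend $O(1)$ bits on average on each element of the lists $N(p)$.

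As in color coding \citep{AYZ}, we replace vertices by short random names. Hashing followed by re-encoding was recently used by \citet{SX} to reduce the number of elements in kernels for \textsc{$d$-Hitting Set}. Our budget allows only about $K$ different names, and a solution would then suffer many collisions. We avoid this by first extracting the overlaps between the lists. Afterwards, few lists can lie largely inside a solution. Only for these are short names needed, and in all others a small random sample contains a free vertex.

\subsection{Decomposing the Lists}

A \emph{block} is a pair $(Q,B)$ of nonempty sets such that $Q\subseteq P$ and $B\subseteq N(p)$ for all $p\in Q$.

\begin{lemma}\label{lem:blocks}
In polynomial time, we can compute blocks $(Q_i,B_i)$ with sizes $q_i=|Q_i|$ and $b_i=|B_i|$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Each $b_i$ is a multiple of $\beta$. For each stem $p$, the sets $B_i$ with $p\in Q_i$ are disjoint and cover all but fewer than $\beta$ elements of $N(p)$.
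\item $|B_i\cap B_j|<b_ib_j/(16K)+\beta$ for all $i\ne j$.
\item $\sum_i b_i\log(K/b_i)=O(K^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a pair $(\{p\},B)$ for each stem $p$, where $B$ is a largest subset of $N(p)$ whose size is a multiple of~$\beta$. Pairs with $B=\emptyset$ are always discarded.

Suppose that (ii) fails for $i$ and $j$. Then there is a set $I\subseteq B_i\cap B_j$ whose size $c$ is a multiple of $\beta$ and exceeds $b_ib_j/(16K)$. We replace the two blocks by
\[
(Q_i,B_i\setminus I),\qquad(Q_j,B_j\setminus I),\qquad(Q_i\cup Q_j,I).
\]
This preserves (i) and decreases $\sum_i b_i$ by~$c$. After at most $K^d$ steps, (ii) holds.

For (iii), let $\psi(b)=b\ln(16e^2K/b)$ and $\psi(0)=0$. This function is concave and increasing on $[0,K]$, with $\psi'(b)=\ln(16eK/b)$. In particular, $\psi(b)-\psi(b-c)\ge c\,\psi'(b)$. A replacement therefore decreases the sum of the values $\psi(b_i)$ by at least
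\[
c\,\psi'(b_i)+c\,\psi'(b_j)-\psi(c)=c\ln\frac{16Kc}{b_ib_j}>0 .
\]
Initially this sum is at most $K^{d-1}\psi(K)=O(K^d)$, which proves~(iii).
\end{proof}

Property (i) implies
\begin{equation}\label{eq:mass}
\sum_i q_ib_i\le K^d\qquad\text{and}\qquad\sum_i q_i\le K^d/\beta .
\end{equation}
Call block $i$ \emph{large} if $b_i>K^{3/4}$ and \emph{small} otherwise. A set $X$ of vertices \emph{crowds} block $i$ if $|B_i\cap X|\ge b_i/2$.

\begin{lemma}\label{lem:crowded}
If $|X|\le K$, then the sum $\sigma$ of the sizes $b_i$ of all large blocks crowded by $X$ is at most $8K$.
\end{lemma}

\begin{proof}
Since $K$ is large, we have $\beta\le\sqrt K/16$. Hence Lemma~\ref{lem:blocks}(ii) gives $|B_i\cap B_j|\le b_ib_j/(8K)$ for distinct large blocks. For $x\in X$, let $\deg(x)$ be the number of large crowded blocks with $x\in B_i$. These numbers sum to at least $\sigma/2$. By the Cauchy--Schwarz inequality,
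\[
\frac{\sigma^2}{4K}\le\sum_{x\in X}\deg(x)^2\le\sigma+\frac{\sigma^2}{8K},
\]
and so $\sigma\le8K$.
\end{proof}

\subsection{Compression to $O(k^d)$ Bits}

The algorithm proceeds as follows. We ignore the exponentially small error incurred by simulating uniform choices with fair coins; it affects only the failure probability on yes-instances.
\begin{enumerate}[label=(A\arabic*)]
\item Compute the stems and the blocks. For each stem $p$, \emph{mark} the hyperedges $p\cup\{v\}$ for which $v\in N(p)$ lies in no $B_i$ with $p\in Q_i$.
\item For each block $i$ and each $p\in Q_i$, draw $2\lceil\log K\rceil$ independent uniform vertices $v\in B_i$, and mark the hyperedges $p\cup\{v\}$.
\item Give each vertex an independent uniform \emph{label} of $\lambda=(d+2)\lceil\log K\rceil$ bits. Define the \emph{precision} of block $i$ by
\[
\ell_i=\lambda\ \text{ if it is small},\qquad
\ell_i=\Bigl\lceil\log\frac{32K^2q_i}{\epsilon\,b_i}\Bigr\rceil\ \text{ if it is large}.
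\]
Since $q_i\le K^{d-1}$ and $K$ is large, we have $\ell_i\le\lambda$.
\item Form the following $d$-tuples of strings, called \emph{patterns}. For each marked hyperedge, take the labels of its vertices. For each block $i$, each $p\in Q_i$, and each $v\in B_i$, take the labels of the vertices of $p$ and the first $\ell_i$ bits of the label of~$v$.
\end{enumerate}
Two strings \emph{conflict} if one is a prefix of the other, which includes equality. The compressed instance asks whether there are $k$ patterns such that no two of their $dk$ strings conflict.

\begin{lemma}\label{lem:correct}
If such patterns exist, then the hypergraph has a matching of size~$k$. If it has a matching of size $k$, then such patterns exist with probability at least $1-\epsilon/2$.
\end{lemma}

\begin{proof}
Each pattern comes from a hyperedge and consists of prefixes of the labels of its vertices. Two prefixes of the same label conflict. So patterns without conflicts come from disjoint hyperedges.

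For the second statement, fix a matching with hyperedges $p_j\cup\{v_j\}$ for $j\in[k]$, where each $p_j$ is a stem. Let $X$ initially be its vertex set. We modify the matching for $j=1,\dots,k$ in turn. If the $j$th hyperedge was marked in (A1), we keep it. Otherwise there is a unique block $i$ with $p_j\in Q_i$ and $v_j\in B_i$. If $X$ crowds this block, we keep the hyperedge and \emph{assign} it to block~$i$. If not, we replace $v_j$ by a vertex outside $X$ that was drawn for $i$ and $p_j$ in (A2), and we add that vertex to~$X$.

The stems $p_j$ are distinct, so these draws are independent of the earlier steps. They all lie in $X$ with probability at most $2^{-2\lceil\log K\rceil}\le K^{-2}$. Hence the process succeeds with probability at least $1-1/K$. It produces a matching of size $k$ in which every hyperedge is marked or assigned to a block. The set $X$ only grows, so the final set $X$ crowds every block that has an assigned hyperedge. Its size is at most $dk+k\le K$.

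Fix a successful outcome of (A2). For each assigned hyperedge, take the pattern from its block, and for every other hyperedge, take its full labels. This gives prefixes of the labels of $dk$ distinct vertices, say of lengths $l_1,\dots,l_{dk}$. The labels are independent of all choices so far. Thus the strings at positions $a\neq b$ conflict with probability $2^{-\min(l_a,l_b)}\le2^{-l_a}+2^{-l_b}$.

At most $q_i$ hyperedges are assigned to block~$i$. With $i$ ranging over the large blocks crowded by $X$, the probability of a conflict is therefore at most
\[
K\sum_{a=1}^{dk}2^{-l_a}
\le K^22^{-\lambda}+K\sum_i q_i2^{-\ell_i}
\le K^{-d}+\sum_i\frac{\epsilon\,b_i}{32K}
\le K^{-d}+\frac\epsilon4 ,
\]
where the last step uses Lemma~\ref{lem:crowded}. For large $K$, the total failure probability is at most~$\epsilon/2$.
\end{proof}

\begin{lemma}\label{lem:encoding}
The family of patterns can be encoded in polynomial time by a sequence of records of total length $O(K^d)$. Each record has $O(\log^3K)$ bits, and each pattern can be read from at most two records.
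\end{lemma}

\begin{proof}
We use an alphabet of constant size, with symbols that mark the start and type of a record and separate its fields. There are three types of records.

A record of the first type holds the labels of a marked hyperedge. By~\eqref{eq:mass}, the number of these records is at most
\[
K^{d-1}\beta+2\lceil\log K\rceil K^d/\beta=O(K^d/\log K).
\]
A record of the second type holds a block number $i$ and the labels of a stem in~$Q_i$. There are at most $K^d/\beta$ of them. Records of both types have $O(\log K)$ bits, so they take $O(K^d)$ bits in total.

For the third type, regard the $\ell_i$-bit prefixes of the labels in $B_i$ as integers. Sort them, keeping repetitions, and cut the sequence into runs of length~$\beta$. The record for a run holds $i$, $\ell_i$, the first integer, and the $\beta-1$ successive differences in binary. It has $O(\beta\log K)$ bits. The patterns of block $i$ are obtained by combining a record of the second type with an integer from a record of the third type, both with block number~$i$.

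There are at most $K^d/\beta$ runs, so the fields other than the differences take $o(K^d)$ bits. Block $i$ has at most $b_i$ differences, and their sum is at most $2^{\ell_i}$. By concavity of the logarithm, they take $O\bigl(b_i\log(2+2^{\ell_i}/b_i)\bigr)$ bits. For every block,
\[
\log(2+2^{\ell_i}/b_i)=O\bigl(\log(K/b_i)+q_i\bigr).
\]
For a large block this follows from the definition of $\ell_i$. For a small block it follows from $\lambda=O(\log K)$ and $\log(K/b_i)\ge\frac14\log K$. By Lemma~\ref{lem:blocks}(iii) and~\eqref{eq:mass}, the differences take $O(K^d)$ bits in total.
\end{proof}

The compression outputs $k$ and this encoding. This proves the first part of Theorem~\ref{thm:general}.

\subsection{From the Compression to a Kernel}

We want a circuit of size $O(k^d/\log k)$ that verifies a solution of the compressed instance. It has to read the encoding in many places at the price of a single lookup. Results of this kind are known as mass production theorems \citep{Uhlig}; see \citet{KPS} for a recent one for CNF encodings. Since we may use both randomness and nondeterminism, a short argument suffices.

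\begin{lemma}\label{lem:lookup}
Let $\tau\colon\F^m\to\{0,1\}$ be given by its truth table of length $M=2^m$. Let $C$ be a circuit of size at most $M^{0.9}$ that may contain up to $M^{0.4}$ special gates evaluating~$\tau$. In randomized time $\poly(M)$, we can construct an ordinary circuit $C'$ of size $O(M/\log M)$ with the following properties. If $C$ is unsatisfiable, then so is $C'$. If $C$ is satisfiable, then so is $C'$ with probability at least $1-M^{-0.1}$.
\end{lemma}

\begin{proof}
Let $m_2=\lfloor m/10\rfloor$ and $m_1=m-m_2$, and write arguments of $\tau$ as pairs $(x,y)\in\F^{m_1}\times\F^{m_2}$. Choose a uniformly random $m_1\times m_2$ matrix $R$, and call $x+Ry$ the \emph{bucket} of $(x,y)$. Two distinct arguments share a bucket with probability at most $2^{-m_1}\le M^{-0.9}$.

For each bucket $c$, the circuit $C'$ has new inputs $y_c\in\F^{m_2}$. It computes the argument $(c+Ry_c,y_c)$ and the value of $\tau$ on it. We call this argument and value a \emph{true pair}. The value is a function of $m_2$ bits and needs $O(2^{m_2}/m_2)$ gates. Over all buckets, this takes $O(M/\log M)$ gates.

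Next, $C'$ simulates $C$, taking the value of each special gate from a new input. The argument of the gate and this value form a \emph{guessed pair}. The circuit $C'$ accepts if the simulation accepts and every guessed pair is among the true pairs. To test the latter, it sorts all pairs, placing true pairs first in case of ties, and checks that every guessed pair has a predecessor equal to it. With the sorting network of \citet{Batcher}, which sorts $N$ items using $O(N\log^2N)$ comparators, the simulation and the test take $M^{0.9}\poly(m)$ gates.

If $C'$ accepts, then all guessed values are correct, and so $C$ is satisfiable. Conversely, fix an input accepted by~$C$. It evaluates $\tau$ on at most $M^{0.4}$ distinct arguments. With probability at least $1-M^{-0.1}$, they lie in distinct buckets. In this case, we can choose the inputs $y_c$ so that all of them occur in true pairs.
\end{proof}

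\begin{proof}[Proof of Theorem~\ref{thm:general}]
It remains to construct the kernel. Pad the encoding from Lemma~\ref{lem:encoding} with blank symbols to a length $M=\Theta(K^d)$ that is a power of two, and regard it as a truth table~$\tau$. Let $C$ be the circuit whose input consists of $k$ patterns and, for each of them, the positions of one or two records. It reads these records with special gates, checks that they yield the patterns, and checks that no two of the $dk$ strings conflict. Thus $C$ is satisfiable if and only if the compressed instance is a yes-instance.

The circuit has size $k^2\poly(\log k)$ and contains $k\poly(\log k)$ special gates. Since $M=\Omega(k^3)$, Lemma~\ref{lem:lookup} applies for large~$k$. Lemma~\ref{lem:back} turns the resulting circuit into an instance of \SM{} with $O(k^d/\log k)$ hyperedges. A no-instance always remains a no-instance. By Lemma~\ref{lem:correct}, the error on a yes-instance is at most $\epsilon/2+M^{-0.1}\le\epsilon$.
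\end{proof}

\begin{thebibliography}{99}

\bibitem[Aiello and H{\aa}stad(1991)]{AH}
W.~Aiello and J.~H{\aa}stad. 1991. Statistical zero-knowledge languages can be recognized in two rounds. \emph{Journal of Computer and System Sciences} 42(3).

\bibitem[Alon et~al.(1995)]{AYZ}
N.~Alon, R.~Yuster, and U.~Zwick. 1995. Color-coding. \emph{Journal of the ACM} 42(4).

\bibitem[arXiv:2612.39206(2026)]{FVS}
arXiv:2612.39206. 2026. Subquadratic vertex kernels and lower bounds for Feedback Vertex Set. Preprint.

\bibitem[Babai and Moran(1988)]{BM}
L.~Babai and S.~Moran. 1988. Arthur--Merlin games: a randomized proof system, and a hierarchy of complexity classes. \emph{Journal of Computer and System Sciences} 36(2).

\bibitem[Batcher(1968)]{Batcher}
K.~E. Batcher. 1968. Sorting networks and their applications. In \emph{AFIPS Spring Joint Computer Conference}.

\bibitem[Bodlaender et~al.(2009)]{BDFH}
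H.~L. Bodlaender, R.~G. Downey, M.~R. Fellows, and D.~Hermelin. 2009. On problems without polynomial kernels. \emph{Journal of Computer and System Sciences} 75(8).

\bibitem[Dell and Marx(2018)]{DM}
H.~Dell and D.~Marx. 2018. Kernelization of packing problems. arXiv:1812.03155. Extended abstract in \emph{SODA 2012}.

\bibitem[Dell and van Melkebeek(2014)]{DvM}
H.~Dell and D.~van Melkebeek. 2014. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{Journal of the ACM} 61(4).

\bibitem[Drucker(2015)]{Drucker}
A.~Drucker. 2015. New limits to classical and quantum instance compression. \emph{SIAM Journal on Computing} 44(5).

\bibitem[Fellows et~al.(2008)]{Fellows}
M.~R. Fellows, C.~Knauer, N.~Nishimura, P.~Ragde, F.~Rosamond, U.~Stege, D.~M. Thilikos, and S.~Whitesides. 2008. Faster fixed-parameter tractable algorithms for matching and packing problems. \emph{Algorithmica} 52(2).

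\bibitem[Fomin and Golovach(2026)]{FG}
F.~V. Fomin and P.~A. Golovach. 2026. Kernelization lower bounds under $\NP\ne\coNP$. arXiv:2612.25558.

\bibitem[Fortnow and Santhanam(2011)]{FS}
L.~Fortnow and R.~Santhanam. 2011. Infeasibility of instance compression and succinct PCPs for NP. \emph{Journal of Computer and System Sciences} 77(1).

\bibitem[Garey and Johnson(1979)]{GJ}
M.~R. Garey and D.~S. Johnson. 1979. \emph{Computers and Intractability}. W.~H. Freeman.

\bibitem[Goldreich and Vadhan(1999)]{GV}
O.~Goldreich and S.~Vadhan. 1999. Comparing entropies in statistical zero knowledge with applications to the structure of SZK. In \emph{CCC 1999}, 54--73.

\bibitem[Hermelin and Wu(2012)]{HW}
D.~Hermelin and X.~Wu. 2012. Weak compositions and their applications to polynomial lower bounds for kernelization. In \emph{SODA 2012}.

\bibitem[Krapivin et~al.(2026)]{KPS}
A.~Krapivin, B.~Przybocki, and B.~Subercaseaux. 2026. The CNF encoding complexity of Boolean functions. arXiv:2611.05614.

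\bibitem[Lupanov(1958)]{Lupanov}
O.~B. Lupanov. 1958. A method of circuit synthesis. \emph{Izvestiya VUZ, Radiofizika} 1.

\bibitem[Sheng and Xiao(2026)]{SX}
Z.~Sheng and M.~Xiao. 2026. A near-linear element-kernel for $d$-Hitting Set. arXiv:2609.06512.

\bibitem[Uhlig(1974)]{Uhlig}
D.~Uhlig. 1974. On the synthesis of self-correcting schemes from functional elements with a small number of reliable elements. \emph{Mathematical Notes} 15.

\end{thebibliography}

\appendix
\section{Stems from Sunflowers}\label{app:sunflower}

The following is a variant of the standard sunflower argument; compare \citet[Appendix~A]{DM}.

\begin{proof}[Proof of Lemma~\ref{lem:stems}]
For each set $S$ of fewer than $d$ vertices, greedily choose a maximal family of hyperedges that contain $S$ and are pairwise disjoint outside~$S$. If one of these families has more than $dk$ members, delete one member $e$ from the hypergraph and start again. This preserves the answer. Indeed, if a matching of size $k$ uses $e$, then its other hyperedges avoid $S$ and meet at most $d(k-1)$ of the at least $dk$ remaining members. So some member can replace~$e$.

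When no deletion applies, let $Y(S)$ be the set of vertices outside $S$ that occur in the family for~$S$. Then $|Y(S)|\le d\cdot dk=K$. By maximality, every hyperedge that contains $S$ meets $Y(S)$. Let $P$ consist of all sets $\{v_1,\dots,v_{d-1}\}$ with $v_i\in Y(\{v_1,\dots,v_{i-1}\})$ for each~$i$. There are at most $K^{d-1}$ of them. Every hyperedge contains one, because the vertices $v_i$ can be chosen from it one after another. Finally, $N(p)\subseteq Y(p)$ for every $p\in P$.
\end{proof}

\end{document}
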